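\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\idealq}{\mathfrak{q}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Moderately ramified actions]{An elementary approach to moderately ramified actions}
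\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorenzini and Schr\"oer showed that a moderately ramified action of $\ZZ/p\ZZ$ on $k[[u_1,\dots,u_n]]$ has a normal form given by $n$ Artin--Schreier equations, and that its ring of invariants is quasi-Gorenstein, and a hypersurface when $n=2$. We give short proofs of these results for every field $k$ of characteristic $p>0$ and every $n\geq 2$. The coordinates of the normal form are obtained by rescaling Artin--Schreier generators to primitive vectors in a free module. The canonical module is generated by an explicit multiple of the trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, and let a group $G$ of order $p$ act on a power series ring $A$ in $n\geq 2$ variables over $k$, freely away from the closed point. In characteristic zero, finite groups act linearly in suitable coordinates. No such coordinates exist here, and one has to look for other normal forms. Artin \cite{Artin} found one for $p=n=2$ and $k$ algebraically closed, and deduced that $A^G$ is a hypersurface. Peskin \cite{Peskin} studied further families in odd characteristic.

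Lorenzini and Schr\"oer \cite{LS} extracted five axioms from Artin's argument, and called an action \emph{moderately ramified} when it satisfies them. Their main structure theorem (\cite{LS}, 6.11) says that for such an action
$$
A=k[[x_1,\dots,x_n]][u_1,\dots,u_n]/(u_i^p-a_i^{p-1}u_i-x_i)_{1\leq i\leq n},
$$
where $a_1,\dots,a_n$ is a system of parameters of $R:=k[[x_1,\dots,x_n]]$, and a generator of $G$ acts by $u_i\mapsto u_i+a_i$. They derive from it an equation for $A^G$ when $n=2$ (\cite{LS}, 7.7), and the triviality of the canonical class of $A^G$ for all $n$ (\cite{LS}, 9.6). We reprove the structure theorem in \ref{structure}, and these two consequences in \ref{surface} and \ref{canonical}, without using any result of \cite{LS}.

The proof of the structure theorem in \cite{LS}, which is the only one we know of, determines the Galois group of $A$ over $R$ by Zariski--Nagata purity. It then splits $A$ into a tensor product of torsors, identifies the group schemes with the Tate--Oort classification \cite{TO}, computes the torsors by flat cohomology, and concludes with the Jacobian criterion. The canonical class is treated with skew group rings and symmetric algebras, following Braun \cite{Braun}.

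We proceed in the opposite order, and write down the coordinates first. The $R$-module $A/R$ is free and $R$ is factorial. So any Artin--Schreier generator can be rescaled to a primitive vector $u$ of $A/R$, and the scaling factor is the required element $a$ (\ref{primitive}). What remains is a statement about discrete valuation rings, which comes down to comparing two valuations modulo $p$ (\ref{local}). This one statement replaces purity, the Tate--Oort classification and flat cohomology. The argument also gives slightly more: it never uses the Cohen--Macaulay axiom, and it uses the torsor axiom only in codimension one (\ref{axioms}). For the canonical class, we check directly that $(a_1\cdots a_n)^{1-p}$ times the trace generates $\Hom_R(A^G,R)$.

Several ingredients have precedents. Takeda \cite{Takeda} characterized the coverings of surfaces that are locally of the form $u^p-a^{p-1}u=x$ in terms of a canonical filtration, and our element $u$ generates the analogue of its graded piece of degree one. Proposition \ref{local} is a variant, for arbitrary discrete valuation rings and a prescribed generator, of the criterion for $k[[u]]$ in \cite{LS}, 5.1. It is also related to the theorem of Kir\'aly and L\"utkebohmert \cite{KL} linking principal augmentation ideals to monogenic extensions. The idea of replacing Braun's non-commutative methods by the Dedekind different is due to Fleischmann and Woodcock \cite{FW}; see also Broer \cite{Broer}. They work with affine algebras whose units are constant, and Section \ref{section canonical} adapts their idea to our setting. Finally, the converse \ref{converse} of the structure theorem is included for completeness, and is verified essentially as in \cite{LS}, 6.19.

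\medskip
Section \ref{section norm} constructs the primitive elements, and Section \ref{section local} treats discrete valuation rings. In Section \ref{section moderate} we recall the axioms and establish the normal form. Sections \ref{section surface} and \ref{section canonical} concern the ring of invariants.

\section{Norm subrings and primitive elements}
\label{section norm}

Throughout, $A$ is a complete regular local ring of dimension $n\geq 2$ and characteristic $p>0$, with field of representatives $k$, and $G=\langle\sigma\rangle$ is a group of $k$-automorphisms of $A$ of order $p$.

For an automorphism $\tau$ of a ring $B$, let $J_B(\tau)$ be the ideal generated by all $\tau(b)-b$. It defines the fixed scheme of $\tau$, and $\tau$ belongs to the inertia group of a prime $\primid$ exactly when $J_B(\tau)\subset\primid$. If $b_1,\dots,b_r$ generate $B$ over a subring of invariant elements, then the $\tau(b_i)-b_i$ generate $J_B(\tau)$. The action of $G$ is \emph{ramified precisely at the origin} if $\maxid_A$ is the only prime containing $J_A(\sigma)$.

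A regular system of parameters $t_1,\dots,t_n$ of $A$ is \emph{admissible} if $g_1(t_1),\dots,g_n(t_n)$ generate $\maxid_A$ for all $g_1,\dots,g_n\in G$. Fix such a system, and write $N(t):=\prod_{g\in G}g(t)$. The associated \emph{norm subring} is $R:=k[[N(t_1),\dots,N(t_n)]]\subset A^G$.

\begin{lemma}
\label{rank}
The ring $R$ is a power series ring in the $N(t_i)$, and $A$ is a free $R$-module of rank $p^n$.
\end{lemma}

\begin{proof}
A prime containing all the $N(t_i)$ contains a conjugate of each $t_i$, and so equals $\maxid_A$. The norms therefore form a system of parameters. Hence $R$ is a power series ring over which $A$ is finite, and $A$ is free by the Auslander--Buchsbaum formula. Its rank is the colength of the ideal $(N(t_1),\dots,N(t_n))$ of $A$.

Suppose that $ff',y_2,\dots,y_n$ is a system of parameters with $f,f'\in\maxid_A$. Then $f'$ is a non-zero-divisor in $C:=A/(y_2,\dots,y_n)$, and multiplication by $f'$ gives an exact sequence $0\to C/fC\to C/ff'C\to C/f'C\to 0$. So colength is additive when a parameter is factored. The rank is thus the sum of the colengths of the $p^n$ ideals $(g_1(t_1),\dots,g_n(t_n))$, each of which is $1$.
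\end{proof}

Put $K:=\Frac(R)$ and $L:=\Frac(A)$. The first axiom of \cite{LS} reads:

\medskip\noindent
\textbf{(MR1)} \emph{$L$ is a Galois extension of $K$.}
\medskip

\noindent
Assume this, and let $H\supset G$ be the Galois group. It has order $p^n$. It acts on $A$, which is the integral closure of $R$ in $L$, and it acts trivially on $A/\maxid_A=k$. Moreover, $A^H=A\cap K=R$.

\begin{proposition}
\label{primitive}
Let $\chi:H\to\FF_p$ be a non-zero homomorphism. There exist $u\in\maxid_A$ and a non-zero $a\in\maxid_R$ such that
\begin{enumerate}[\rm (i)]
\item $h(u)=u+\chi(h)a$ for all $h\in H$, and
\item $u\notin R_\idealq+\idealq A_\idealq$ for every prime $\idealq\subset R$ of height one.
\end{enumerate}
\end{proposition}

\begin{proof}
The additive form of Hilbert's Theorem 90 provides $\theta\in L$ with $h(\theta)=\theta+\chi(h)$ for all $h$. Since $1\notin\maxid_RA$, the module $A$ has an $R$-basis $1,e_1,\dots,e_m$, and after subtracting constants we have $e_j\in\maxid_A$. Write $\theta=c_0+\sum_{j\geq 1} c_je_j$ with $c_j\in K$. As $\theta\notin K$, the coefficients $c_1,\dots,c_m$ are not all zero. As $R$ is factorial, there is $a\in K^\times$ such that $ac_1,\dots,ac_m$ lie in $R$ and have no common prime factor. Then
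$$
u:=a(\theta-c_0)=\sum_{j\geq 1} ac_je_j
$$
lies in $\maxid_A$ and satisfies (i) and (ii). Taking $h$ with $\chi(h)=1$, we get $a=h(u)-u\in\maxid_A\cap K=\maxid_R$.
\end{proof}

We call $(u,a)$ a \emph{primitive pair} for $\chi$.

\section{Cyclic extensions in dimension one}
\label{section local}

Let $O$ be a discrete valuation ring of characteristic $p$, with uniformizer $\pi$ and arbitrary residue field $\kappa$. Let $B$ be the integral closure of $O$ in a cyclic extension of $\Frac(O)$ of degree $p$, with group $\langle\tau\rangle$.

\begin{proposition}
\label{local}
Assume that $J_B(\tau)$ is generated by an element of $O$. Let $u\in B$ be such that $u\notin O+\pi B$ and $a:=\tau(u)-u\in O$. Then $B=O[u]$, and consequently $J_B(\tau)=aB$.
\end{proposition}

\begin{proof}
The $O$-module $B$ is free of rank $p$. By Nakayama's Lemma, we need only show that the class $\bar u$ generates the $\kappa$-algebra $\bar B:=B/\pi B$. We know that $\bar u\notin\kappa$. The ramification index, the residue degree and the number of maximal ideals of $B$ have product $p$, which leaves three cases.

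If $\bar B$ is a field, it has prime degree over $\kappa$, and so $\bar u$ generates it.

If $\bar B=\kappa^p$, then $\tau$ permutes the factors cyclically, so the coordinates of $\bar u$ are $c,c+\bar a,\dots,c+(p-1)\bar a$ for some $c\in\kappa$. They are not all equal, hence they are pairwise distinct, and $\bar u$ generates by Lagrange interpolation.

In the last case, $B$ is a discrete valuation ring with residue field $\kappa$, whose valuation $v$ satisfies $v(\pi)=p$. Let $y$ be a uniformizer. Then $\bar B=\kappa[y]/(y^p)$ and $B=O[y]$. Thus $d:=\tau(y)-y$ generates $J_B(\tau)$, and our assumption shows that $v(d)$ is a positive multiple of $p$. After subtracting an element of $O$ from $u$, we have $0<r<p$ for $r:=v(u)$. Write $u=f(y)$ with $f\in O[Y]$. The reduction of $f$ modulo $\pi$ vanishes to order $r$ at $0$, and $r$ is prime to $p$, so $v(f'(y))=r-1<v(d)$. From
$$
a=f(y+d)-f(y)\equiv d\,f'(y)\pmod{d^2}
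$$
we obtain $v(a)=v(d)+r-1$. Both $v(a)$ and $v(d)$ are divisible by $p$. Hence $r=1$, so $u$ is a uniformizer and $\bar u$ generates $\bar B$.
\end{proof}

\section{Moderately ramified actions}
\label{section moderate}

We return to the setting of Section \ref{section norm}, and assume (MR1). We introduce the remaining axioms as they become meaningful, and then prove the main result, Theorem \ref{structure}. Inertia groups of primes of $A$ are taken in $H$. Part (ii) below is a case of a theorem of Serre \cite{Serre67}, usually deduced from purity.

\begin{proposition}
\label{inertia}
The following hold.
\begin{enumerate}[\rm (i)]
\item Let $(u,a)$ be a primitive pair for $\chi$, and let $\idealq\subset R$ be a prime of height one. If $\chi$ vanishes on the inertia groups of the primes above $\idealq$, then $a\notin\idealq$.
\item The inertia groups of the height one primes of $A$ generate $H$.
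\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $B:=(A^{\ker\chi})_\idealq$, and let $\tau\in H/\ker\chi$ satisfy $\chi(\tau)=1$. The inertia groups of a Galois subextension are the images of those of the whole extension (\cite{SerreLF}, Chapter I, Proposition 22). So the maximal ideals of $B$ have trivial inertia, that is, $J_B(\tau)=B$. Proposition \ref{local} applies with $O=R_\idealq$, and gives $aB=B$.

(ii) Otherwise these groups lie in a maximal subgroup of the $p$-group $H$, which is the kernel of some non-zero $\chi:H\to\FF_p$. Let $(u,a)$ be a primitive pair for $\chi$. By (i), the element $a\in\maxid_R$ has no prime factor, which is absurd.
\end{proof}

\noindent
\textbf{(MR2)} \emph{Each non-trivial inertia group of a height one prime of $A$ has order $p$ and is normal in $H$.}

\medskip\noindent
\textbf{(MR3)} \emph{Only $n$ subgroups $G_1,\dots,G_n$ of $H$ arise in this way.}
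\medskip

\noindent
Assume these as well. Distinct normal subgroups of order $p$ commute, the $G_i$ generate $H$ by \ref{inertia}, and $|H|=p^n$. Hence $H=G_1\times\dots\times G_n$. Choose a generator $\sigma_i$ of $G_i$, and define $\chi_i:H\to\FF_p$ by $\chi_i(\sigma_j)=\delta_{ij}$. Put
$$
G_i^\perp:=\ker\chi_i,\qquad B_i:=A^{G_i^\perp},\qquad Y_i:=\Spec B_i,\qquad S:=\Spec R.
$$

\noindent
\textbf{(MR4)} \emph{Each $B_i$ is Cohen--Macaulay.}
\medskip

\noindent
Equivalently, each $Y_i$ is flat over $S$. An \emph{effective model} of the action of $G_i$ on $Y_i$ is a finite flat $S$-group scheme $\shG_i$ of order $p$, together with a homomorphism $\shG_i\to\Aut_{Y_i/S}$ which, over each local ring of $S$ of dimension at most one, identifies $\shG_i$ with the schematic image of the constant group scheme $G_i$. The notion goes back to Raynaud \cite{Raynaud} and Romagny \cite{Romagny}. Such a model always exists and is unique (\cite{LS}, 4.3), but we will not need this.

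\medskip\noindent
\textbf{(MR5)} \emph{Each $Y_i/S$ is a torsor under an effective model $\shG_i$.}

\begin{definition}[\cite{LS}, 6.10]
The action of $G$ is \emph{moderately ramified} if it is ramified precisely at the origin and (MR1)--(MR5) hold for the norm subring of some admissible regular system of parameters.
\end{definition}

Of the last two axioms, we retain only the following consequence.

\begin{lemma}
\label{descent}
If {\rm (MR1)--(MR5)} hold, then so does the condition
\begin{itemize}
\item[$(*)$] For each $i$ and each prime $\idealq\subset R$ of height one, the ideal $J_{(B_i)_\idealq}(\sigma_i)$ is generated by an element of $R_\idealq$.
\end{itemize}
\end{lemma}

\begin{proof}
Work over $R_\idealq$, where $\sigma_i$ is induced by a section $g$ of $\shG_i$. Let $Z\subset\Spec R_\idealq$ be the closed subscheme on which $g$ equals the neutral section. The action on a torsor is free. So, for any $R_\idealq$-scheme $T$, a point of $Y_i(T)$ is fixed by $g$ if and only if $T\to\Spec R_\idealq$ factors through $Z$. Thus the fixed scheme of $\sigma_i$ is the preimage of $Z$, and $Z$ is defined by one element.
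\end{proof}

\begin{theorem}
\label{structure}
Assume that the action of $G=\langle\sigma\rangle$ on $A$ is moderately ramified or, more generally, that it is ramified precisely at the origin and satisfies {\rm (MR1)--(MR3)} and $(*)$. Then there are an admissible regular system of parameters $u_1,\dots,u_n$ of $A$, with norms $x_1,\dots,x_n$, and a system of parameters $a_1,\dots,a_n$ of $R$, with the following properties.
\begin{enumerate}[\rm (i)]
\item We have $R=k[[x_1,\dots,x_n]]$, and $U_i\mapsto u_i$ defines an isomorphism
$$
R[U_1,\dots,U_n]/(f_1,\dots,f_n)\longrightarrow A,\qquad f_i:=U_i^p-a_i^{p-1}U_i-x_i.
$$
\item We have $\sigma(u_i)=u_i+a_i$ for all $i$.
\item For suitable generators $\sigma_i$ of the $G_i$, we have $\sigma_i(u_j)=u_j+\delta_{ij}a_j$. Moreover, $B_i=R[u_i]\simeq R[U_i]/(f_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(u_i,a_i)$ be a primitive pair for $\chi_i$. The element
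$$
x_i:=u_i^p-a_i^{p-1}u_i=\prod_{c\in\FF_p}(u_i+ca_i)
$$
is $H$-invariant, and so lies in $\maxid_R$. Only the identity of $H$ fixes every $u_i$, whence $L=K(u_1,\dots,u_n)$. The $p^n$ monomials $u_1^{e_1}\cdots u_n^{e_n}$ with $0\leq e_i<p$ span $A':=R[u_1,\dots,u_n]$ over $R$ and $L$ over $K$. They are therefore a basis of both, and $A'\simeq R[U_1,\dots,U_n]/(f_1,\dots,f_n)$.

We claim that $A'=A$. Let $\idealq\subset R$ have height one. The inertia groups of the primes above $\idealq$ are conjugate, hence equal, and lie in one of the $G_i$, say in $G_1$. By \ref{inertia} (i), the elements $a_2,\dots,a_n$ are units of $R_\idealq$. Since $f_j'=-a_j^{p-1}$, the ring $A'_\idealq$ is \'etale over $R_\idealq[u_1]$. By $(*)$ and \ref{local}, the latter ring equals $(B_1)_\idealq$, which is normal. So $A'_\idealq$ is normal with fraction field $L$, and thus equals $A_\idealq$. Being free over the normal domain $R$, the module $A'$ is the intersection of the $A'_\idealq$. The claim follows. The monomial basis now also gives $B_i=A\cap K(u_i)=R[u_i]$.

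Write $\sigma=\prod\sigma_i^{c_i}$ with $c_i\in\FF_p$. The ideal $J_A(\sigma)=(c_1a_1,\dots,c_na_n)$ is $\maxid_A$-primary. Since $\dim A=n$, no $c_i$ vanishes, and the $a_i$ form a system of parameters of $A$, hence of $R$. Replace $\sigma_i$ by $\sigma_i^{c_i}$ and $a_i$ by $c_ia_i$. This changes neither $x_i$ nor $f_i$, and gives (ii), (iii) and $x_i=N(u_i)$.

Finally, the surjection $A\to A/\maxid_RA=k[U_1,\dots,U_n]/(U_1^p,\dots,U_n^p)$ is bijective on cotangent spaces, as both have dimension $n$. So the $u_i$ form a regular system of parameters, and $\maxid_R\subset\maxid_A^2$. In particular $\sigma(u_i)\equiv u_i$ modulo $\maxid_A^2$, and the system is admissible. By \ref{rank}, the ring $A$ is finite of rank $p^n$ over both of the normal rings $k[[x_1,\dots,x_n]]\subset R$. These rings therefore coincide.
\end{proof}

Every such normal form occurs.

\begin{theorem}
\label{converse}
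Let $R:=k[[x_1,\dots,x_n]]$, let $a_1,\dots,a_n\in\maxid_R$ be non-zero, and let $A:=R[u_1,\dots,u_n]/(u_i^p-a_i^{p-1}u_i-x_i)_{1\leq i\leq n}$. Define $R$-automorphisms $\sigma_i$ of $A$ by $\sigma_i(u_j)=u_j+\delta_{ij}a_j$.
\begin{enumerate}[\rm (a)]
\item The ring $A$ is complete regular local, with $\maxid_A=(u_1,\dots,u_n)$. The extension $\Frac(A)/\Frac(R)$ is Galois with group $H=\langle\sigma_1,\dots,\sigma_n\rangle\simeq(\ZZ/p\ZZ)^n$, and $A^H=R$.
\item If $a_1,\dots,a_n$ is a system of parameters, then $\sigma:=\sigma_1\cdots\sigma_n$ generates a moderately ramified action.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The $R$-algebra $A$ is free of rank $p^n$, with closed fiber $k[u_1,\dots,u_n]/(u_1^p,\dots,u_n^p)$. So it is complete local of dimension $n$, and the $x_i$ and $u_i$ generate $\maxid_A$. As $x_i\in u_i\maxid_A$, the $u_i$ suffice, and $A$ is regular. The order of $H$ is the degree of the field extension, and $R$ is normal. This gives the rest.

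(b) Since $a_i\in\maxid_R\subset\maxid_A^2$, the system $u_1,\dots,u_n$ is admissible. Its norms are the $x_i$, so (MR1) holds. From $J_A(\prod\sigma_i^{c_i})=(c_1a_1,\dots,c_na_n)$, we see that the inertia group of a prime $\primid$ is generated by the $\sigma_i$ with $a_i\in\primid$. It contains $\sigma$ only when $\primid=\maxid_A$. A prime of height one contains at most one $a_i$, and each $a_i$ lies in such a prime. This gives (MR2) and (MR3), with $G_i=\langle\sigma_i\rangle$. The monomial basis shows that $B_i=R[u_i]$, whence (MR4).

Let $\shG_i$ be the kernel of the isogeny $z\mapsto z^p-a_i^{p-1}z$ of $\GG_{a,S}$. The scheme $Y_i$ is the fiber of this isogeny over $x_i$, and so is a $\shG_i$-torsor. Then $\shG_i\to\Aut_{Y_i/S}$ is a monomorphism from a finite $S$-scheme to a separated one, hence a closed immersion. The sections $z=ca_i$, $c\in\FF_p$, act as the elements of $G_i$. They are schematically dense in $\shG_i$, also after localizing $R$, since a polynomial of degree less than $p$ with $p$ distinct roots is zero. So $\shG_i$ is an effective model, and (MR5) holds.
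\end{proof}

Together, \ref{descent}, \ref{structure} and the proof of \ref{converse} show that group schemes can be removed from the definition.

\begin{corollary}
\label{axioms}
For an action ramified precisely at the origin and satisfying {\rm (MR1)--(MR3)}, condition $(*)$ is equivalent to the conjunction of {\rm (MR4)} and {\rm (MR5)}.
\end{corollary}

\section{The invariant ring in dimension two}
\label{section surface}

When $n=2$, the ring $A^G$ can be read off from the normal form by a change of basis.

\begin{theorem}
\label{surface}
Assume that $n=2$ and that the action of $G$ is moderately ramified. Then
$$
A^G\simeq k[[x,y,z]]/(z^p-a^{p-1}b^{p-1}z-a^py+b^px)
$$
for some system of parameters $a,b$ of $k[[x,y]]$. Conversely, each ring of this form is the ring of invariants of a moderately ramified action in dimension two.
\end{theorem}

\begin{proof}
Write $u,x,a$ and $v,y,b$ for the elements $u_1,x_1,a_1$ and $u_2,x_2,a_2$ of \ref{structure}. The element $z:=av-bu$ is $G$-invariant, and
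$$
z^p=a^p(b^{p-1}v+y)-b^p(a^{p-1}u+x)=(ab)^{p-1}z+a^py-b^px.
$$
Since $\sigma_2(z)=z+ab\neq z$ and $[L^G:K]=p$, we have $L^G=K(z)$. So each $w\in A^G$ has the form $\sum_{i<p}c_iz^i$ with $c_i\in K$.

The elements $z$ and $u$ generate $A[1/a]$ over $R[1/a]$. Hence the $p^2$ monomials $z^iu^j$ with $0\leq i,j<p$ span this module, and form a $K$-basis of $L$. Comparing coefficients gives $c_i\in R[1/a]$. By symmetry $c_i\in R[1/b]$, and so $c_i\in R$ because $a$ and $b$ are coprime. Thus $A^G=R[z]$. The minimal polynomial of $z$ reduces to $z^p$ modulo $\maxid_R$, so by Weierstrass division we may use power series in $z$ instead of polynomials. For the converse, apply the same computation to the action in \ref{converse}.
\end{proof}

\section{The canonical class}
\label{section canonical}

Let $n\geq 2$ be arbitrary, assume that the action is moderately ramified, and keep the notation of \ref{structure}. Put $F:=L^G$ and $\delta:=(a_1\cdots a_n)^{p-1}\in R$. The complete local normal domain $A^G$ is a finite extension of the regular ring $R$, so its canonical module is $K_{A^G}=\Hom_R(A^G,R)$ (\cite{HK}, 5.14). We begin with an instance of Euler's classical formula for the different.

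\begin{lemma}
\label{euler}
We have $\Tr_{L/F}(u_i^{p-1})=-a_i^{p-1}$. An element $c\in L$ satisfies $\Tr_{L/K}(cA)\subset R$ if and only if $\delta c\in A$.
\end{lemma}

\begin{proof}
Let $T_i(m):=\sum_{j\in\FF_p}(u_i+ja_i)^m$. The sum $\sum_{j\in\FF_p}j^m$ is $0$ for $0\leq m<p-1$, and $-1$ for $m=p-1$. Hence $T_i(m)=0$ for $m<p-1$, and $T_i(p-1)=-a_i^{p-1}$, which is the first assertion. Each $u_i+ja_i$ is a root of $f_i$, so $T_i(m+p)=a_i^{p-1}T_i(m+1)+x_iT_i(m)$, and by induction every $T_i(m)$ lies in $a_i^{p-1}R$. It follows that
$$
(T_i(r+s))_{0\leq r,s<p}=a_i^{p-1}M_i,
$$
where $M_i$ has entries in $R$, equal to $-1$ on the antidiagonal and $0$ above it. Thus $M_i\in\GL_p(R)$. Now $\Tr_{L/K}(\prod u_i^{e_i})=\prod T_i(e_i)$. So the matrix of the trace form in the monomial basis of $A$ is $\delta$ times the invertible matrix $M_1\otimes\dots\otimes M_n$, which gives the second assertion.
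\end{proof}

\begin{theorem}
\label{canonical}
For a moderately ramified action, $K_{A^G}$ is the free $A^G$-module generated by $\delta^{-1}\Tr_{F/K}$. In particular, $[K_{A^G}]$ is trivial in $\Cl(A^G)$, that is, $A^G$ is quasi-Gorenstein.
\end{theorem}

\begin{proof}
Let $w\in A^G$. By \ref{euler} and transitivity of the trace,
$$
a_i^{p-1}\cdot\delta^{-1}\Tr_{F/K}(w)=-\Tr_{L/K}(\delta^{-1}wu_i^{p-1})\in R
$$
for every $i$. As $a_1$ and $a_2$ are coprime, $\delta^{-1}\Tr_{F/K}(w)\in R$. So $\delta^{-1}\Tr_{F/K}$ belongs to $\Hom_R(A^G,R)$.

Since $F/K$ is separable, any element of $\Hom_R(A^G,R)$ has the form $w\mapsto\Tr_{F/K}(cw)$ for a unique $c\in F$. Then
$$
\Tr_{L/K}(cA)=\Tr_{F/K}(c\Tr_{L/F}(A))\subset\Tr_{F/K}(cA^G)\subset R,
$$
and \ref{euler} gives $\delta c\in A\cap F=A^G$. The given element is therefore an $A^G$-multiple of $\delta^{-1}\Tr_{F/K}$, in a unique way.
\end{proof}

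\end{document}
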